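# The domain structure of the generalized Wigner crystal on a disordered lattice at rational and irrational densities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the ground state of particles with a convex repulsion of order $r^{-\gamma}$, $\gamma>1$, on a one-dimensional host lattice whose sites are randomly displaced with small amplitude $A$. The ground state breaks into domains of the generalized Wigner crystal, and we find their concentration without approximating the Hamiltonian. It depends on the arithmetic nature of the density. The law $A^4$, obtained earlier numerically for a simplified model, is proved with an exact constant at the densities $1/q$. At every other rational density the law is $A^2$, also with an exact constant. At almost every density the concentration is $A^{1/(\gamma+2)}$ up to powers of a logarithm. At badly approximable densities its exact order is $(A\ln^{3/4}(1/A))^{1/(\gamma+2)}$.

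## 1. Introduction

In narrow-band conductors, such as charge-transfer salts and chains of quantum dots, repulsion can dominate tunneling so strongly that the electrons form a classical lattice gas. For a periodic one-dimensional host lattice and a convex repulsion, the ground state was found by Hubbard [1] and by Pokrovsky and Uimin [2]; see also [3, 4]. At density $\rho$ it is the generalized Wigner crystal, with occupation numbers

$$n_\alpha=\lfloor\rho\alpha+\phi\rfloor-\lfloor\rho(\alpha-1)+\phi\rfloor, \tag{1}$$

where the phase $\phi$ is arbitrary.

Real host lattices are disordered, and the Larkin–Imry–Ma argument [5, 6] suggests that the phase cannot stay constant. Pastur, Slavin and Krivchikov [7], following [8, 9], studied this question under three approximations. They expanded the interaction to second order, kept only neighboring particles, and confined each particle to a cluster of two sites. For the resulting Ising chain they found, numerically and by a scaling estimate, that $\phi$ is a step function whose steps have concentration $c_{dom}\sim A^4$, where $A$ is the disorder strength.

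The closest rigorous results known to us concern other models. For the random field Ising chain, the description of domain walls by Brownian extrema [10, 11] was justified by Collin, Giacomin and Hu [12]; see also [13]. Głodkowski and Miękisz [14] proved that configurations (1) with irrational $\rho$ are unstable under deterministic perturbations of certain long-range Hamiltonians. These works do not give the domain concentration of the lattice gas.

In this paper we find $c_{dom}$ for the lattice gas itself, with none of the three approximations, at every rational density and at almost every irrational one. The rational case reduces to an optimization over $q$ Brownian motions. The irrational case leads to the logarithm of the Leighton–Shor matching theorem [15]. There we adapt the multiscale upper bound of [15, 16, 18] and the triangle construction of [15, 17]. We prove both in full, since our disorder enters through nonlocal forces on a quasiperiodic set of points.

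## 2. Model

The host sites are $R_\alpha=\alpha+A\omega_\alpha$, $\alpha\in\mathbb Z$, with $0<A\le1/4$. The $\omega_\alpha$ are independent and identically distributed, with $|\omega_\alpha|\le1$, mean zero and variance $\sigma^2>0$. For $n\in\{0,1\}^L$, continued by zeros, the Hamiltonian is

$$H(n)=\sum_{1\le\alpha<\beta\le L}n_\alpha n_\beta V(R_\beta-R_\alpha).$$

We assume that $V\in C^3[1/2,\infty)$ vanishes at infinity and that, for some $\gamma>1$,

$$C^{-1}r^{-\gamma-2}\le V''(r)\le Cr^{-\gamma-2},\qquad |V'''(r)|\le Cr^{-\gamma-3}.$$

The main example is $V(r)=r^{-\gamma}$. Constants $C,c>0$ may depend on $V$, $\rho$ and the law of $\omega_0$, but not on $A$ or $L$.

A ground state $n^*$ minimizes $H$ at a fixed particle number $N$, where $N/L\to\rho\in(0,1)$. A *domain* is an interval of sites on which $n$ has the form (1) for some $\phi$. Let $J(n)$ be the least number of domains into which the chain can be cut.

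We write $c_{dom}$ for any limit point of $J(n^*)/L$ as $L\to\infty$. For each small $A$, the statements below hold for almost every host lattice and for all such limit points, with non-random error bounds.

Put

$$w_m=\tfrac12\big(V(m+1)-2V(m)+V(m-1)\big),\qquad F_\alpha(n)=n_\alpha\sum_{r\ge1}V'(r)(n_{\alpha-r}-n_{\alpha+r}).$$

Then $w_m\asymp m^{-\gamma-2}$ for $m\ge2$, and $-F_\alpha$ is the force on site $\alpha$ at $A=0$. For $\rho=p/q$ in lowest terms, let $n^j$ be the infinite crystal (1) with $\phi=j/q$, and put

$$\Gamma=\sum_{k\ge1}k\,w_{kq}.$$

This will be the energy of one domain wall.

Let $f:[0,T]\to\mathbb R^q$ have components indexed modulo $q$. A *path* is an integer-valued step function $\psi$ on $[0,T]$, and $\operatorname{TV}\psi$ is its total variation. Let $G(f,\psi)$ be the sum of the increments of the component $f_\psi$ over the intervals where $\psi$ is constant. Define

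$$Y_T(f,\Gamma)=\sup_\psi\{G(f,\psi)-\Gamma\operatorname{TV}\psi\},\qquad \kappa(\Sigma)=\lim_{T\to\infty}\frac{\mathbb E\,Y_T(B,1)}T,$$

where $B$ is a centered Brownian motion with covariance matrix $\Sigma$. Write $\kappa_q$ for the value at the identity matrix. Finally, $\|x\|$ is the distance from $x$ to $\mathbb Z$.

**Theorem.** *The following hold as $A\to0$.*

*(a) If $\rho=1/q$, then $c_{dom}=(\kappa_qv\,\Gamma^{-2}+o(1))A^4$, where*

$$v=\frac1q\Big[\operatorname{Var}(\omega_0^2)\Big(\sum_{k\ge1}V''(kq)\Big)^2+\sigma^4\sum_{k\ge1}V''(kq)^2\Big].$$

*(b) If $\rho=p/q$ with $p\ge2$, then $c_{dom}=(\kappa(\Sigma)\Gamma^{-2}+o(1))A^2$, where*

$$\Sigma_{ij}=\frac{\sigma^2}q\sum_{\beta=1}^qF_\beta(n^i)F_\beta(n^j).$$

*The constants in (a) and (b) are positive.*

*(c) Let $\rho$ be irrational, and suppose that $Q=\max_{1\le m\le1/A}(m\|m\rho\|)^{-1}$ satisfies $Q=A^{-o(1)}$. Then*

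$$Q^{-C}\le\frac{c_{dom}}{\big(A\ln^{3/4}(1/A)\big)^{1/(\gamma+2)}}\le Q^{C}.$$

For badly approximable $\rho$, such as quadratic irrationals, $Q$ is bounded. For almost every $\rho$, the Borel–Cantelli lemma gives $Q=O(\ln^2(1/A))$.

We first separate the elastic energy from the random energy. Set

$$h(\alpha)=n_1+\dots+n_\alpha,\qquad u(\alpha)=h(\alpha)-\rho\alpha,\qquad S_m(\alpha)=h(\alpha+m)-h(\alpha).$$

An interval $(a,b]$ is a domain with phase $\phi$ when $h(\alpha)=\lfloor\rho\alpha+\phi\rfloor$ on $[a,b]$, that is, when $u\le\phi<u+1$ there. Call a window $(a,b]\subset(0,L]$ *bad* if $|u(b)-u(a)|\ge1$. Thus an interval is a domain exactly when it contains no bad window. The integer

$$W_m(\alpha)=(S_m(\alpha)-\lfloor m\rho\rfloor)(S_m(\alpha)-\lceil m\rho\rceil)$$

is positive if $(\alpha,\alpha+m]$ is bad, and zero otherwise. Define

$$E(n)=\sum_{m\ge2}w_m\sum_{\alpha=0}^{L-m}W_m(\alpha),\qquad \mathcal U(n)=\sum_{\alpha<\beta}n_\alpha n_\beta U_{\alpha\beta},$$

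where $U_{\alpha\beta}=V(R_\beta-R_\alpha)-\mathbb EV(R_\beta-R_\alpha)$. Note that $|U_{\alpha\beta}|\le CA(\beta-\alpha)^{-\gamma-1}$.

**Lemma 1.** *There are constants $\mu,\mu'$, bounded uniformly in $A$, such that $\mathcal H=H-\mu h(L)-\mu'L$ satisfies, uniformly in $n$,*

$$\mathcal H(n)=(1+O(A))E(n)+\mathcal U(n)+o(L). \tag{2}$$

*Moreover, $\mathcal H(n^*)\le\mathcal H(n)+o(L)$ whenever $n$ has $\rho L+o(L)$ particles.*

*Proof.* The averaged potential $\bar V(r)=\mathbb EV(R_r-R_0)$ has coefficients $\bar w_m=(1+O(A))w_m$, and $\bar V(r)=2\sum_{m>r}(m-r)\bar w_m$. A pair at distance $r<m$ lies in $m-r$ windows of length $m$. Hence

$$H-\mathcal U=\sum_m\bar w_m\sum_{\alpha\in\mathbb Z}S_m(\alpha)(S_m(\alpha)-1).$$

The difference $S_m(S_m-1)-W_m$ is affine in $S_m$, and $\sum_\alpha S_m(\alpha)=mh(L)$. This produces $\mu$ and $\mu'$. Boundary terms contribute $O(\sum_mw_mm^2\min(m,L))=o(L)$, which proves (2).

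Changing one occupation number changes $\mathcal H$ by at most $C$. This gives the last assertion. ∎

We use the *greedy partition* $0=a_0<a_1<\dots<a_J=L$, in which each domain $(a_{i-1},a_i]$ is taken as long as possible from left to right. It has the minimal number of domains, because subintervals of domains are domains. For $i<J$, the interval $(a_{i-1},a_i+1]$ contains a bad window ending at $a_i+1$. With $l_i=a_i-a_{i-1}$, this fact and Jensen's inequality give

$$\sum_{i<J}l_i^{-\gamma-2}\le CE,\qquad J-1\le CL(E/L)^{1/(\gamma+3)}. \tag{3}$$

We also need the force in a perfect crystal. Take (1) with $\phi=0$, so that site $0$ is occupied. The sum $\sum_{s=1}^r(n_{-s}-n_s)$ equals the number of integers in the open interval $(\rho r,\rho r+\rho)$. Summation by parts shows that the value of $F_0$ in this crystal is

$$F_*=\sum_{r\ge1}\big(V'(r)-V'(r+1)\big)\,\#\big(\mathbb Z\cap(\rho r,\rho r+\rho)\big). \tag{4}$$

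Hence $F_*<0$ unless $1/\rho$ is an integer. If $1/\rho$ is an integer, all forces vanish by symmetry.

## 3. The Ground State at Rational Density

Let $\rho=p/q$. Put $\epsilon=A^2$ and $\Sigma=v\,\mathrm{Id}$ if $p=1$. Put $\epsilon=A$ and take $\Sigma$ from part (b) if $p\ge2$. Write $\kappa=\kappa(\Sigma)$. Brownian scaling gives $\kappa(v\,\mathrm{Id})=v\kappa_q$.

We begin with the Brownian problem. Clearly

$$G(f,\psi)\le G(f',\psi)+2\|f-f'\|_\infty(1+\operatorname{TV}\psi). \tag{5}$$

Let $M$ be a martingale starting at zero, with jumps at most $1$ in the maximum norm. Let $M'$ be the step function that is reset to $M$ whenever $|M-M'|\ge\Gamma/2$, and let $K$ count the resets. By (5), $Y_T(M,\Gamma)\le\Gamma+(1+\Gamma/2)K$. The squared increments of $M$ between resets sum to at least $K\Gamma^2/4$. Burkholder's inequality therefore gives

$$\mathbb E\,\big(Y_T(M,\Gamma)^+\big)^2\le C_\Gamma\big(1+\mathbb E|M(T)|^4\big). \tag{6}$$

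**Lemma 2.** *For every $\Gamma>0$, $\mathbb EY_T(B,\Gamma)/T\to\kappa/\Gamma$, and $0<\kappa<\infty$. For every $\delta>0$ there are $T$ and a finite family $\mathcal P$ of paths, with unit jumps and vanishing near both ends of $[0,T]$, such that*

$$\mathbb E\max_{\psi\in\mathcal P}\{G(B,\psi)-\Gamma\operatorname{TV}\psi\}\ge(\kappa/\Gamma-\delta)T.$$

*Proof.* The function $T\mapsto\mathbb EY_T$ is subadditive, and it is locally bounded by (6). So the limit exists and equals $\inf_T\mathbb EY_T/T$. Its dependence on $\Gamma$ follows from Brownian scaling.

The components of $B$ are not all identical. For $p\ge2$ this follows from (4), because $F_0(n^0)\ne0$ while $F_0(n^j)=0$ when $n_0^j=0$. Choosing the better of two distinct components in each interval of length $t$ gains at least $c\sqrt t-q\Gamma$ per interval on average. Hence $\kappa>0$.

Next choose a finite family of paths on $[0,t]$, closed under time reversal, whose expected maximum is at least $\kappa t/\Gamma-1$. Select a maximizer, uniformly among ties. Since $B(t)-B(t-\cdot)$ has the law of $B$, the net increment of the selected path is symmetrically distributed.

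Do this independently in $k$ consecutive intervals. Shift the paths by multiples of $q$, join them, and connect both ends to zero. On average this adds at most $2qk+C_t\sqrt k$ to the variation. By continuity of $B$, all jumps can be split into unit jumps at distinct rational interior times with arbitrarily small loss. Take $t$ and then $k$ large. Monotone convergence provides the finite family. ∎

We now express the random energy through the local phase. For $r=\beta-\alpha$, put $U_r^{(1)}(\omega_\alpha)=\mathbb E[U_{\alpha\beta}\mid\omega_\alpha]$ and $U^{(2)}_{\alpha\beta}=U_{\alpha\beta}-U^{(1)}_r(\omega_\alpha)$. Define

$$g_\beta(j)=n_\beta^j\sum_{r\ge1}\big[n^j_{\beta+r}U^{(1)}_r(\omega_\beta)+n^j_{\beta-r}U^{(2)}_{\beta-r,\beta}\big].$$

The vectors $g_\beta$ are martingale differences for the filtration generated by $(\omega_\alpha)_{\alpha\le\beta}$. They are stationary and ergodic under shifts by $q$.

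**Lemma 3.** *(i) Suppose that $n$ is cut into $J'$ domains. Suppose also that, except at $O(J')$ sites, $\psi(\beta)=j$ where $n=n^j$ on the domain containing $\beta$. Then*

$$\mathcal U(n)=\sum_{\beta=1}^Lg_\beta(\psi(\beta))+O(AJ').$$

*(ii) We have $|g_\beta|\le C\epsilon$. If $b=q\lceil T/(q\epsilon^2)\rceil$, then $M^A(t)=-\sum_{1\le\beta\le tb/T}g_\beta$ converges in law to $B$ on $[0,T]$ as $A\to0$.*

*Proof.* With $n$ in place of $n^j$, the expressions defining $g_\beta$ sum exactly to $\mathcal U(n)$. The replacement affects only terms for which $\beta\pm r$ lies outside the domain of $\beta$. These contribute at most $C\sum_rr\cdot Ar^{-\gamma-1}=O(A)$ per domain. Each exceptional site contributes $O(A)$. This proves (i).

Taylor's formula gives

$$g_\beta(j)=A\omega_\beta F_\beta(n^j)+O(A^2).$$

For $p=1$ the first term vanishes, and the next order is

$$g_\beta(j)=A^2n^j_\beta\sum_{k\ge1}V''(kq)\big(\omega_\beta^2-\sigma^2-\omega_\beta\omega_{\beta-kq}\big)+O(A^3).$$

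In both cases the leading term is $\epsilon$ times a bounded martingale difference that does not depend on $A$. Its covariance, averaged over a period, is $\Sigma$. For $p=1$ this uses the fact that different crystals occupy disjoint sites.

The invariance principle for stationary ergodic square-integrable martingale differences [19, §18] applies to the leading term, summed over periods. The remainder is a martingale difference of size $O(A\epsilon)$, so it is negligible by Doob's inequality. ∎

The next lemma relates $J$ to one term of $E$. Let $D=\sum_\alpha W_q(\alpha)$, and let $Z$ be the number of bad windows with length $m<2q$, $m\ne q$.

**Lemma 4.** *We have $|J-D|\le1+CZ$. In particular, $J\le1+CE$.*

*Proof.* For $i<J$, take the shortest bad window $(a,a_i+1]$; it has $a\ge a_{i-1}$. If its length exceeded $q$, then $(a,a+q]$ would lie in a domain. This would give $u(a+q)=u(a)$, and hence a shorter bad window. So its length is at most $q$, and $J-1\le D+Z$.

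Conversely, suppose that two bad windows $(a,a+q]$ and $(a',a'+q]$ overlap, with $a<a'<a+q$. Let $x$ and $y$ be the increments of $u$ over them. Then

$$x+y=[u(a'+q)-u(a)]+[u(a+q)-u(a')],$$

$$x-y=[u(a')-u(a)]-[u(a'+q)-u(a+q)].$$

One of $|x\pm y|$ is at least $2$. So one of the four bracketed windows is bad, and it is counted by $Z$. Overlapping bad $q$-windows therefore contribute at most $CZ$ to $D$.

Any other bad $q$-window has $W_q=1$, because $S_q$ changes by at most one under a unit shift. These windows are disjoint, and each contains a wall between domains. Thus $D\le J+CZ$. ∎

We count the walls by adding a probing term $\theta J$ to the energy.

**Proposition 5.** *For each fixed, sufficiently small $|\theta|$, almost surely*

$$\liminf_{L\to\infty}\frac1L\min_n(\mathcal H+\theta J)\ge-\Big(\frac\kappa{\Gamma+\theta}+o(1)\Big)\epsilon^2,\qquad 
\limsup_{L\to\infty}\frac{\mathcal H(n^*)}L\le-\Big(\frac\kappa\Gamma-o(1)\Big)\epsilon^2.$$

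*Proof. Lower bound.* For this step, continue the last domain of $n$ beyond $L$ and define

$$\psi(\alpha)=\sum_{i=0}^{q-1}\big(h(\alpha+i)-\lfloor pi/q\rfloor\big)-p\alpha.$$

The numbers $pi$ run through all residues modulo $q$. Therefore $\psi=j$ on a domain where $h(\alpha)=\lfloor(p\alpha+j)/q\rfloor$, except possibly at its last $q$ sites. Moreover,

$$\psi(\alpha+kq)-\psi(\alpha)=\sum_{i=0}^{q-1}\big(S_{kq}(\alpha+i)-kp\big).$$

Fix $K$. For $k\le K$ and $0\le i<kq$, let $\psi^{k,i}$ be the step function obtained by sampling $\psi$ on $i+kq\mathbb Z$. Since $W_{kq}\ge|S_{kq}-kp|$,

$$\sum_\alpha W_{kq}(\alpha)\ge k\cdot\frac1{kq}\sum_{i=0}^{kq-1}\operatorname{TV}\psi^{k,i}-O_K(1). \tag{7}$$

Each $\psi^{k,i}$ differs from $\psi$ at $O_K(J)$ sites. By (2) and Lemmas 3 and 4,

$$\mathcal H+\theta J\ge(1-C_KA)E+\theta J+\sum_\beta g_\beta(\psi^{k,i}(\beta))-o(L). \tag{8}$$

Use Lemma 4 to replace $\theta J$ by $\theta D$. For small $|\theta|$, the error $C|\theta|Z$ is absorbed by the terms of $E$ with $q\nmid m$, and the coefficient of $D$ stays positive. Now apply (7), and average (8) over $(k,i)$ with weights proportional to the resulting coefficients of $\operatorname{TV}\psi^{k,i}$. We obtain

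$$\mathcal H+\theta J\ge-\max_{\psi'}\Big\{-\sum_\beta g_\beta(\psi'(\beta))-\Gamma'\operatorname{TV}\psi'\Big\}-o(L),$$

where $\Gamma'=\theta+(1-C_KA)\sum_{k\le K}kw_{kq}$. Given $\delta>0$, we have $\Gamma'\ge\Gamma+\theta-\delta$ if $K$ is large and then $A$ is small.

Cut the chain into blocks of $b$ sites and drop the cost of jumps between blocks. By the ergodic theorem, the upper limit of the maximum divided by $L$ is at most $b^{-1}\mathbb EY_T(M^A,\Gamma+\theta-\delta)$. Lemma 3(ii), inequality (5), and the uniform integrability given by (6) imply

$$\limsup_{A\to0}\mathbb EY_T(M^A,\Gamma+\theta-\delta)\le\mathbb EY_T(B,\Gamma+\theta-3\delta)+2\delta.$$

Let $T\to\infty$ and then $\delta\to0$.

*Upper bound.* Take $T$ and $\mathcal P$ from Lemma 2. In each block of $b$ sites, choose the rescaled path from $\mathcal P$ that maximizes $-\sum g_\beta(\psi(\beta))-\Gamma\operatorname{TV}\psi$. The joined path $\psi$ is bounded by a constant $C_{\mathcal P}$. Its unit jumps are at least $d=c_{\mathcal P}\epsilon^{-2}$ apart. Put

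$$h(\alpha)=\lfloor(p\alpha+\psi(\alpha))/q\rfloor.$$

Since $1\le p\le q-1$, this defines a configuration, and it has $\rho L+O(1)$ particles.

A window containing exactly one jump has

$$S_m=\lfloor(y+pm\pm1)/q\rfloor-\lfloor y/q\rfloor,\qquad y=p\alpha+\psi(\alpha).$$

It is not bad if $q\nmid m$. For $m=kq$, exactly $k$ of the $kq$ such windows are bad, each with $W_m=1$. Windows longer than $d$ contribute at most $C_{\mathcal P}Ld^{-\gamma-1}$. Hence

$$E\le\Gamma\operatorname{TV}\psi+o(\epsilon^2)L.$$

The configuration consists of at most $1+2\operatorname{TV}\psi=O(\epsilon^2L)$ domains. By Lemmas 1 and 3(i),

$$\mathcal H(n^*)\le\sum_\beta g_\beta(\psi(\beta))+\Gamma\operatorname{TV}\psi+o(\epsilon^2)L+o(L).$$

The ergodic theorem, Lemma 3(ii) and Lemma 2 finish the proof. Expectations converge because $\mathcal P$ is finite and $M^A$ has bounded second moments. ∎

*Proof of (a) and (b).* Subtracting the two bounds of Proposition 5 gives

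$$\theta\,c_{dom}\ge\Big(\frac{\kappa\theta}{\Gamma(\Gamma+\theta)}-o(1)\Big)\epsilon^2.$$

Apply this with both signs of $\theta$. Let $A\to0$ and then $\theta\to0$. We obtain $c_{dom}/\epsilon^2\to\kappa/\Gamma^2$. ∎

## 4. The Ground State at Irrational Density

Assume the hypothesis of (c), and put

$$\Lambda=\ln^{3/4}(1/A),\qquad \xi=(A\Lambda)^{-1/(\gamma+2)}.$$

We write $x\lesssim y$ if $x\le Q^Cy$ for small $A$ and large $L$. Since $Q\ge2$, this notation absorbs constants. The goal is $c_{dom}\lesssim1/\xi\lesssim c_{dom}$.

Here a first-order expansion suffices:

$$\mathcal U(n)=AX(n)+O(A^2L),\qquad X(n)=\sum_\alpha\omega_\alpha F_\alpha(n). \tag{9}$$

Call the points $(\alpha,k-\rho\alpha)$, with $\alpha,k\in\mathbb Z$, *thresholds*.

**Lemma 6.** *Consider $l\le1/A$ consecutive sites and an interval of heights of length $\Delta$. This rectangle contains at most $1+Ql\Delta$ thresholds, and at least $\lfloor l\Delta/(3Q)\rfloor$.*

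*Proof.* Any two of the heights differ by at least $1/(Ql)$, which gives the upper bound.

By Dirichlet's theorem there are coprime $a,m$ with $1\le m\le l$ and $|m\rho-a|<1/l$. Necessarily $m\ge l/Q$. The threshold heights over $m$ consecutive sites approximate every point of a translate of $m^{-1}\mathbb Z$ to within less than $1/m$. So every open interval of length $3/m$ contains one of them. ∎

For a real function $\phi$ on $[0,L]$, put $h^\phi(\alpha)=\lfloor\rho\alpha+\phi(\alpha)\rfloor$. Let $n^\phi_\alpha$ be $1$ if $h^\phi(\alpha)>h^\phi(\alpha-1)$, and $0$ otherwise. Write $X(\phi)=X(n^\phi)$, and let $d(\phi,\phi')$ be the number of sites where $h^\phi\ne h^{\phi'}$. Since $V'$ is summable,

$$|F_\alpha|\le C,\qquad\sum_\alpha|F_\alpha(n^\phi)-F_\alpha(n^{\phi'})|\le C\,d(\phi,\phi'). \tag{10}$$

At a site counted by $d$, a threshold lies between $\phi$ and $\phi'$. So a block $I$ of $l$ sites contributes at most $1+Ql\operatorname{diam}(\phi(I)\cup\phi'(I))$ to $d$. Summing over blocks gives, for $l\le1/A$,

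$$d(\phi,\phi')\lesssim\frac Ll+\int|\phi-\phi'|+l(\operatorname{TV}\phi+\operatorname{TV}\phi'). \tag{11}$$

We first bound the energy that a smooth phase can gain.

**Lemma 7.** *Let $A\le s\le A^{1/(\gamma+3)}$. Almost surely, for large $L$, every absolutely continuous $\phi$ with $\int_0^L(d\phi/dt)^2dt\le s^2L$ satisfies $|X(\phi)|\lesssim L\sqrt s\,\Lambda$.*

*Proof.* Choose integers $K$ and $k_0$ with

$$2^{-K}\le\frac s{\sqrt{\ln(1/s)}}<2^{1-K},\qquad \sqrt s\le2^{k_0-K}<2\sqrt s.$$

Then $K\asymp\ln(1/A)$. We may assume that $\phi(0)\in[0,1)$. Extending $\phi$ as a constant, we may also assume that $2^K$ divides $L$.

Let $\phi_k$ be the linear interpolation of $\phi$ on $2^k\mathbb Z$. Let $\hat\phi_k$ be the same interpolation after the node values are rounded down to multiples of $2^{k-K}$. For $k_0\le k<K$, let $s_k$ be the root mean square slope of $\phi_k-\phi_{k+1}$. Let $s_K$ be that of $\phi_K$. These slopes are orthogonal, so $\sum s_k^2\le s^2$. Put

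$$\tau_k=1+\lceil2^Ks_k\rceil,\qquad\bar\tau_k=\sum_{j=k}^K2^{k-j}\tau_j.$$

By the Cauchy–Schwarz inequality, $\sum\bar\tau_k\le2\sum\tau_k\le CK$. The number of possible sequences $(\tau_k)$ is bounded independently of $L$. Fix one of them.

On $2^k\mathbb Z$, the values of $2^{K-k}(\hat\phi_k-\hat\phi_{k+1})$ are integers with mean modulus at most $C\tau_k$. The same holds for the increments of $\hat\phi_K$, with $k=K$. For $\tau\ge1$, the number of integer vectors of dimension $m$ with mean modulus at most $\tau$ is at most $e^{C\tau m}$. Hence there are at most

$$\exp(CL2^{-k}\bar\tau_k)$$

possibilities for $(\hat\phi_K,\dots,\hat\phi_k)$.

We have $\operatorname{TV}\hat\phi_k\le2Ls$. Thus (11), with $l=\lceil s^{-1/2}\rceil$, gives

$$d(\hat\phi_k,\hat\phi_{k+1})\lesssim L2^{k-K}\tau_k+L\sqrt s\lesssim L2^{k-K}\bar\tau_k.$$

By (10), Hoeffding's inequality and a union bound,

$$|X(\hat\phi_k)-X(\hat\phi_{k+1})|\lesssim L2^{-K/2}\bar\tau_k$$

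simultaneously for all possibilities, except with probability $2\exp(-L2^{-K})$. The same bound with $k=K$ holds for $|X(\hat\phi_K)|$, because $\sum F_\alpha^2\le CL$. The Borel–Cantelli lemma and summation over $k$ yield

$$|X(\hat\phi_{k_0})|\lesssim L2^{-K/2}K\lesssim L\sqrt s\,K^{3/4}.$$

Finally, $\int|\phi-\hat\phi_{k_0}|\le2L2^{k_0}s\le CL\sqrt{sK}$. By (10) and (11), $|X(\phi)-X(\hat\phi_{k_0})|\lesssim L\sqrt{sK}$. ∎

Next we show that any configuration with small elastic energy is close to a smooth phase. Let $\nu=(\gamma-1)/(4\gamma+12)>0$.

**Proposition 8.** *Let $l$ be an integer with $A^{-1/(\gamma+4)}\le l\le\xi$, and let $A^{1/3}\le\eta\le1$. Almost surely, for large $L$, every $n$ with $E\le Ll^{-\gamma-3}$ and $\min(1,Jl/L)\le\eta$ satisfies*

$$|X(n)|\lesssim\eta^\nu L\Lambda/l.$$

*Proof.* Choose a phase $\phi^{(i)}$ for each domain of the greedy partition. This gives a step function $\phi$ with $h=h^\phi$. Both $\phi^{(i)}$ and $\phi^{(i+1)}$ lie in $[u(a_i),u(a_i)+1)$, so the jump $\delta_i=|\phi^{(i+1)}-\phi^{(i)}|$ is less than $1$.

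Consider a wall with $\delta_i>1/l$, and put $m=\lceil6Q/\delta_i\rceil\le1/A$. If one of the two adjacent domains is shorter than $m$, then $\delta_i\lesssim1/\min(l_i,l_{i+1})$.

Otherwise, suppose that $\phi^{(i+1)}>\phi^{(i)}$; the other sign is symmetric. On domain $i$, the value $u(\alpha)$ is the unique threshold height in $(\phi^{(i)}-1,\phi^{(i)}]$. By Lemma 6, there are sites $\alpha$ in domain $i$ and $\beta$ in domain $i+1$, both within $m$ of the wall, such that

$$u(\alpha)<\phi^{(i)}-1+\delta_i/2,\qquad u(\beta)>\phi^{(i+1)}-\delta_i/2.$$

Then $(\alpha,\beta]$ is bad and contributes $\gtrsim\delta_i^{\gamma+2}$ to $E$. Different walls give different windows.

By (3), there are at most $CL/l$ walls with $\delta_i\le1/l$. Combining the three cases with (3), we get

$$\sum_{i<J}\big[(l/l_i)^{\gamma+2}+(l\delta_i)^{\gamma+2}\big]\lesssim L/l. \tag{12}$$

Divide the chain into blocks $I=[kl,(k+1)l)$. Let $K_I$ be the number of walls $a_i$ in $I$, let $e_I$ be their contribution to (12), and put $t_I=l\sum_{a_i\in I}\delta_i$. If $K_I\ge1$, the block contains $K_I-1$ whole domains. Jensen's inequality gives $K_I\le1+e_I^{1/(\gamma+3)}$. By Hölder's inequality,

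$$t_I\le K_I^{(\gamma+1)/(\gamma+2)}e_I^{1/(\gamma+2)}\le2(1+e_I)^{2/(\gamma+3)}.$$

Thus the block average of $t_I^{(\gamma+3)/2}$ is $\lesssim1$. At most a fraction $\eta$ of the blocks contain walls. Since $(\gamma+3)/2>2$, Hölder's inequality shows that the average of $t_I^2$ is $\lesssim\eta^{4\nu}$.

Let $\tilde\phi$ be the linear interpolation of $\phi$ on $l\mathbb Z$. Its slope on $I$ is at most $t_I/l^2$ in modulus. So Lemma 7 applies with $s=Q^C\eta^{2\nu}l^{-2}$, which lies in the required range, and gives $|X(\tilde\phi)|\lesssim\eta^\nu L\Lambda/l$.

The functions $\phi$ and $\tilde\phi$ agree on blocks without walls. Therefore

$$d(\phi,\tilde\phi)\le\sum_{K_I\ge1}(1+Qt_I)\lesssim\eta^\nu L/l,$$

and (10) completes the proof. ∎

It remains to construct a configuration that attains this gain.

**Proposition 9.** *Let $A\le s\le A^{1/(\gamma+3)}$. Almost surely, for large $L$, there is a configuration with $\rho L+O(1)$ particles such that*

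$$E\lesssim Ls^{(\gamma+3)/2},\qquad -X\gtrsim L\sqrt s\,\Lambda.$$

*Proof. Construction.* Use as scales the powers of $4$ between $s^{-0.6}$ and $s^{-0.7}$. There are $K\asymp\ln(1/A)$ of them. Put $s_*=s/(3\sqrt K)$. Start from $\phi=0$ and pass through the scales in decreasing order, using only complete segments of the largest scale.

At scale $l$, the current $\phi$ is linear on each segment $[kl,(k+1)l]$. Call the segment *active* if its slope has modulus at most $2s_*\sqrt K$. Its *core* is the set of thresholds $(\alpha,y)$ with $\alpha$ in the middle half of the segment and

$$s_*l/6<y-\phi(\alpha)\le s_*l/4.$$

For each active segment, reveal the $\omega_\alpha$ in its core. If their sum is positive, add to $\phi$ the symmetric tent on that segment with slopes $\pm s_*$.

The final $\phi$ is $s$-Lipschitz, and $0\le\phi\le y_0:=s^{0.3}$. Hence $h^\phi$ has increments $0$ or $1$ and defines a configuration with $\rho L+O(1)$ particles. Slopes of different tents are orthogonal, so the mean square slope never exceeds $Ks_*^2$. At least three quarters of the segments are therefore active at every scale.

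A tent of scale $l$ has height at least $s_*l/4$ on the middle half. The heights of all later tents sum to at most $s_*l/6$. Thus an accepted core lies on or below the final graph and below all later cores. A rejected core lies above the final graph and above all later cores. Each site has at most one threshold in $(0,y_0]$. Consequently no $\omega_\alpha$ is revealed twice.

*Random energy.* Divide the middle half of an active segment into pieces of $\lfloor s_*l/(24s)\rfloor$ sites. Over each piece, the region defining the core contains a rectangle of height $s_*l/24$. Its area is at least $s^{-0.2+o(1)}\gg Q$. By Lemma 6, the core has $\gtrsim s_*l^2$ points.

Conditionally on the past, the $\omega_\alpha$ in a core are independent and centered. Comparing second and fourth moments shows that the positive part of their sum has expectation $\gtrsim l\sqrt{s_*}$.

Let $(\alpha,k-\rho\alpha)$ be a core point. For $0<|r|<1/(Qy_0)$ we have $\|r\rho\|>y_0$, so

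$$h^\phi(\alpha+r)=k+\lfloor\rho r\rfloor.$$

If the core is rejected, then $h^\phi(\alpha)=k-1$ and $F_\alpha=0$. If it is accepted, the configuration near $\alpha$ is the crystal used in (4), so

$$F_\alpha=F_*+O((Qy_0)^\gamma).$$

We ignore here the $O(1)$ sites near the ends of the chain.

The number of core points is $\lesssim Ly_0$, by Lemma 6. Unrevealed variables contribute zero to $\mathbb EX$. Since $F_*<0$ and $y_0^{1+\gamma}\le s^{0.6}$,

$$-\mathbb EX\ge Q^{-C}LK\sqrt{s_*}-Q^CLs^{0.6}-O(1)\gtrsim L\sqrt s\,\Lambda.$$

The construction is independent in different segments of the largest scale. By (10), changing the disorder in one of them changes $X$ by an amount bounded independently of $L$. The bounded differences inequality and the Borel–Cantelli lemma give $X=\mathbb EX+o(L)$ almost surely.

*Elastic energy.* The oscillation of $u$ is less than $2$, so all $W_m$ are bounded. Write

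$$S_m(\alpha)=\lfloor z+m\rho+\Delta\rfloor-\lfloor z\rfloor,\qquad z=\rho\alpha+\phi(\alpha),\quad|\Delta|\le ms.$$

The window can be bad only if both $\|m\rho\|\le ms$ and $\|z\|\le ms$.

Consider $m\le1/s$ in a dyadic range $[M,2M)$. The first condition forces $M\gtrsim s^{-1/2}$. By Lemma 6, it then holds for $\lesssim M^2s$ values of $m$. Lemma 6 applied to blocks of $M$ sites shows that the second condition holds for $\lesssim LMs$ values of $\alpha$. Hence

$$E\lesssim\sum_{\substack{M\text{ dyadic}\\M\gtrsim s^{-1/2}}}M^{-\gamma-2}\cdot M^2s\cdot LMs+L\sum_{m>1/s}m^{-\gamma-2}\lesssim Ls^{(\gamma+3)/2}.$$

Both sums use $\gamma>1$. ∎

*Proof of (c).* Apply Proposition 9 with $s=Q^{-C_1}\xi^{-2}$, where $C_1$ is large. Since $A\Lambda=\xi^{-\gamma-2}$, the random gain exceeds twice the elastic cost. Also $A^2$ is smaller than $\xi^{-\gamma-3}$ by a positive power of $A$. Lemma 1 and (9) give

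$$-\mathcal H(n^*)\gtrsim L\xi^{-\gamma-3}.$$

Using (2) and (9) again, we obtain

$$E(n^*)+L\xi^{-\gamma-3}\lesssim A|X(n^*)|. \tag{13}$$

Let $l$ be the largest integer not exceeding $\xi$ for which $E(n^*)\le Ll^{-\gamma-3}$. Since $|X|\le CL$, inequality (13) ensures that $l\ge A^{-1/(\gamma+4)}$. By maximality of $l$, the left side of (13) is at least $cLl^{-\gamma-3}$.

There are only finitely many possible $l$, so Proposition 8 applies to all of them simultaneously. For a fixed $\eta\in[A^{1/3},1]$, it shows that

$$\min(1,J(n^*)l/L)\le\eta\quad\Longrightarrow\quad(\xi/l)^{\gamma+2}\lesssim\eta^\nu. \tag{14}$$

Taking $\eta=1$ gives $l\gtrsim\xi$. By (3), $J(n^*)\lesssim L/\xi$.

Now take $\eta=Q^{-C_2}$ with $C_2$ large. The conclusion of (14) is then impossible, because $l\le\xi$. Hence $J(n^*)>\eta L/l\gtrsim L/\xi$. ∎

## 5. Results and Discussion

The mean domain length $l_{dom}=1/c_{dom}$ of the full lattice gas has the following weak-disorder behavior.

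| Density | $l_{dom}$ |
|---|---|
| $1/q$ | asymptotic to $\Gamma^2A^{-4}/(\kappa_qv)$ |
| $p/q$ with $p\ge2$ | asymptotic to $\Gamma^2A^{-2}/\kappa(\Sigma)$ |
| badly approximable | of order $(A\ln^{3/4}(1/A))^{-1/(\gamma+2)}$ |
| almost every density | $A^{-1/(\gamma+2)}$ up to powers of $\ln(1/A)$ |

The first line proves the law of [7] and identifies its constant. In the ordered limit of that work all clusters are identical, which corresponds to $\rho=1/q$. At these densities the forces cancel, and the bulk energy feels the disorder only in second order.

The other lines show that this law is exceptional, even among arbitrarily small densities. By (4), the forces do not cancel at any other density. At irrational density there is also no minimal wall energy. The exponent then depends on the tail of the interaction, which the nearest-neighbor approximation discards. For dipolar repulsion, $\gamma=3$, the typical law is $l_{dom}=A^{-1/5+o(1)}$.

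At half filling the constant is explicit. The optimal path switches at the $2$-extrema of $B_0-B_1$, that is, the extrema separated by rises and falls of at least $2$ [10, 11]. For independent standard components, successive extrema have mean separation $2$ in time and $4$ in height [11]. Each such stretch gains $4/2-1=1$ on average. Thus $\kappa_2=1/2$, and $c_{dom}\sim vA^4/(2\Gamma^2)$.

The theorem concerns the limit $A\to0$ at fixed density. It does not cover the null set of irrational densities for which $Q\ne A^{-o(1)}$. It also does not determine the decay of correlations. At irrational density the phase steps can be small, so $l_{dom}$ need not be the length over which the phase changes by order one.
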